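\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Injective spaces with the countable chain condition]{Injective Banach spaces with the countable chain condition and complemented subspaces of spaces of Borel functions modulo meagre sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B26, 46E15; Secondary 46B03, 46M10, 47L20, 06E05}

\begin{abstract}
For an infinite cardinal $\kappa$, let $G_\kappa$ be the Gleason cover of $\{-1,1\}^\kappa$, so that $C(G_\kappa)$ is the space of bounded Borel functions on this cube modulo meagre sets. We prove in ZFC that an infinite-dimensional injective Banach space of density $\tau$ which does not contain $\ell_\infty(\omega_1)$ contains $C(G_\tau)$, and hence $\ell_1(\tau)$. For this class of spaces, this answers a question of Rosenthal at every cardinal $\tau$. We deduce that the infinite-dimensional complemented subspaces of $C(G_\kappa)$ are, up to isomorphism, precisely the spaces $C(G_\tau)$ with $\omega\leqslant\tau\leqslant\kappa$. We also determine the closed ideals of operators on $C(G_\kappa)$ lying above the weakly compact operators. The proofs rest on the fact that an operator on an arbitrary injective space which fixes $\ell_1(\tau)$ must fix $C(G_\tau)$.
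\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper addresses two problems about injective Banach spaces. The first is to decide which subspaces such a space must contain on account of its density. The second is to classify the complemented subspaces of an injective space other than $\ell_\infty$. Both start from classical theorems: every infinite-dimensional injective space contains $\ell_\infty$ (Rosenthal \cite{ros1}), and every infinite-dimensional complemented subspace of $\ell_\infty$ is isomorphic to $\ell_\infty$ (Lindenstrauss \cite{lin}). For larger densities, a question going back to Rosenthal (see \cite[Section 6]{ros2} and \cite{abz}) asks whether an injective space of density $\tau$ contains $\ell_1(\tau)$.

We answer this question, in a stronger form, for the injective spaces that do not contain $\ell_\infty(\omega_1)$. These are exactly the injective subspaces of the spaces $C(L)$ in which $L$ satisfies the countable chain condition (ccc). Put $\D=\{-1,1\}$ and, for an infinite cardinal $\kappa$, let $G_\kappa$ be the Stone space of the Cohen algebra of regular open subsets of $\D^\kappa$. Then
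\[
C(G_\kappa)=\{\text{bounded Borel functions on }\D^\kappa\}\,/\,\{\text{those vanishing off a meagre set}\}
\]
is an injective space of density $\kappa^\omega$, and $G_\kappa$ is ccc. Throughout, the scalars are real and we work in ZFC.

\begin{theorem}\label{main}
Let $X$ be an infinite-dimensional injective Banach space that does not contain $\ell_\infty(\omega_1)$, and let $\tau=\dens X$. Then $X$ has a complemented subspace isomorphic to $C(G_\tau)$. In particular, $X$ contains $\ell_1(\tau)$, and $X^*$ is isomorphic to $C(\D^\tau)^*$.
\end{theorem}

Thus, among the spaces in this class that have a given density, there is a smallest one. (Notation is collected in Section~2, and the theorem is proved in Section~4.)

For $1$-injective spaces, the existence of a copy of $\ell_1(\tau)$ follows from the theorem of Balcar and Fran\v{e}k \cite{bf} that an infinite complete Boolean algebra has an independent subset of full cardinality. Argyros \cite{arg1} proved, under the Generalised Continuum Hypothesis, that the density $\tau$ of an infinite-dimensional injective space satisfies $\tau^\omega=\tau$. Copies of $\ell_1(\tau)$ in large subspaces of $C(L)$ were found, under hypotheses on $L$ and $\tau$, by Hagler \cite{hag}, by Argyros \cite{arg2,arg3}, and by Argyros, Bourgain and Zachariades \cite{abz}; these are the results closest to Theorem~\ref{main}. For arbitrary subspaces some restriction on $\tau$ is necessary. For instance, the $c_0$-sum of the spaces $C(\D^{\omega_n})$ embeds into $C(L)$ for a ccc space $L$ and has density $\omega_\omega$, yet it does not contain $\ell_1(\omega_\omega)$. We use injectivity to dispense with all such restrictions, including those at singular cardinals.

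\begin{remark*}
We do not settle Rosenthal's question for spaces containing $\ell_\infty(\omega_1)$. Theorem~\ref{fixing} below does apply to them. It shows that, for every injective space, containing $\ell_1(\tau)$ and containing $C(G_\tau)$ are equivalent.
\end{remark*}

Theorem~\ref{main} leads to a complete solution of the second problem for the spaces $C(G_\kappa)$.

\begin{theorem}\label{classification}
Let $\kappa$ be an infinite cardinal. The infinite-dimensional complemented subspaces of $C(G_\kappa)$ are, up to isomorphism, the spaces $C(G_\tau)$ with $\omega\leqslant\tau\leqslant\kappa$. For infinite cardinals $\tau$ and $\lambda$, the spaces $C(G_\tau)$ and $C(G_\lambda)$ are isomorphic if and only if $\tau^\omega=\lambda^\omega$. In particular, these subspaces are determined by their density, and $C(G_\kappa)$ is primary.
\end{theorem}

Earlier classifications of the complemented subspaces of a $C(K)$-space include those for
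\begin{itemize}
\item $c_0$ and $c_0(\lambda)$, due to Pe\l czy\'nski \cite{pel} and Granero \cite{gra};
\item $\ell_\infty$, due to Lindenstrauss \cite{lin};
\item $C[0,\omega^\omega]$, where $\omega^\omega$ is the countable ordinal, due to Benyamini \cite{ben};
\item $C(K)$ for a scattered compactum constructed by Koszmider \cite{kos} under the Continuum Hypothesis;
\item the spaces $\ell_\infty^c(\lambda)$ of countably supported bounded functions, due to Johnson, Kania and Schechtman \cite{jks}.
\end{itemize}
The only injective space on this list is $\ell_\infty$. We have $C(G_\kappa)\cong\ell_\infty$ when $\kappa\leqslant\mathfrak c$. For $\kappa>\mathfrak c$, Theorem~\ref{classification} appears to give the first classification for any other infinite-dimensional injective space. It has no direct Boolean counterpart, since a complete subalgebra of a Cohen algebra need not be a Cohen algebra \cite{ks}.

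Say that an operator $T\colon X\to Y$ \emph{fixes} a Banach space $E$ if $TJ$ is bounded below for some operator $J\colon E\to X$. We write $\mathscr S_E(X)$ for the set of operators on $X$ that do not fix $E$, and $\mathscr W(X)$ for the ideal of weakly compact operators in the algebra $\mathscr B(X)$ of all operators on $X$.

\begin{theorem}\label{ideals}
Let $\kappa$ be an infinite cardinal and $X=C(G_\kappa)$. The sets $\mathscr S_{C(G_\tau)}(X)$, where $\omega\leqslant\tau\leqslant\kappa$, are proper closed ideals of $\mathscr B(X)$, the smallest of them being $\mathscr W(X)$. Every other proper closed ideal is contained in $\mathscr W(X)$. In particular, $\mathscr S_X(X)$ is the only maximal ideal of $\mathscr B(X)$.
\end{theorem}

All three theorems come from two results about operators. The first involves no chain condition. It may be compared with Rosenthal's theorem \cite{ros3}, which implies that an operator on $C[0,1]$ fixing $\ell_1$ also fixes $C[0,1]$.

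\begin{theorem}\label{fixing}
Let $\tau$ be an infinite cardinal and let $T$ be an operator from an injective Banach space into an arbitrary Banach space. If $T$ fixes $\ell_1(\tau)$, then $T$ fixes $C(G_\tau)$.
\end{theorem}

To state the second, for an operator $T\colon X\to Y$ and $\delta>0$ let $n_\delta(T)$ be the least cardinality of a cover of $T(B_X)$ by sets of diameter at most $\delta$.

\begin{theorem}\label{covering}
Let $X$ be injective, let $L$ be a compact ccc space and let $\tau$ be an uncountable cardinal. An operator $T\colon X\to C(L)$ fixes $C(G_\tau)$ if and only if $n_\delta(T)\geqslant\tau$ for some $\delta>0$.
\end{theorem}

Here the chain condition cannot be omitted, as $\ell_2(\mathfrak c)$ is a quotient of $\ell_\infty$.

\section{Preliminaries}

Operators are bounded and linear, compact spaces are Hausdorff, and $B_X$ is the closed unit ball of $X$. To \emph{contain} a space means to contain an isomorphic copy of it. Cardinals are initial ordinals, $\mathfrak c=2^\omega$, and from now on all powers of cardinals are cardinal powers. We identify $C(K)^*$ with the space $M(K)$ of Radon measures on $K$, and subsets of $M(K)$ carry the weak* topology.

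A Banach space $X$ is \emph{injective} if every operator into $X$ extends to every superspace of its domain. Such a space is complemented wherever it embeds, and its complemented subspaces are injective. A space $X$ is \emph{primary} if $X=Y\oplus Z$ implies $Y\cong X$ or $Z\cong X$. We use Pe\l czy\'nski's decomposition method \cite{pel} in the following form: if each of $X$ and $Y$ is isomorphic to a complemented subspace of the other, and $Y$ is isomorphic to $\ell_1(Y)$ or to $\ell_\infty(Y)$, then $X\cong Y$.

A compact space $K$ is \emph{Stonean} if the closure of each open set is open. We need the following standard facts; see, for example, \cite{sem}. If $K$ is Stonean, then $C(K)$ is Dedekind complete and $1$-injective, that is, the extensions above can be chosen to preserve the norm. A bounded continuous function on an open subset of $K$ extends continuously to the closure of that set. Hence uniformly bounded continuous functions given on disjoint clopen sets have a common continuous extension to $K$ with the same bound. This extension may be taken $\D$-valued if the given functions are. By Gleason's theorems \cite{gle}, a continuous map of a compact space onto a Stonean space has a continuous right inverse, and every compact space $L$ is an irreducible continuous image of a Stonean space, its \emph{Gleason cover}. The cover is ccc when $L$ is.

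If $L$ is Stonean, every operator $T\colon C(K)\to C(L)$ has a modulus $|T|$. This is a positive operator with $|Tf|\leqslant |T|(|f|)$ for all $f$. Consequently,
\begin{equation}\label{modulus}
|T^*\delta_s|(O)\leqslant (|T|\one_O)(s)\qquad (s\in L,\ O\subseteq K\text{ clopen}).
\end{equation}

The next lemma records results of Rosenthal. The first two parts are from \cite{ros1} and the third is from \cite[Section 4]{ros2}.

\begin{lemma}\label{rosenthal}
Let $X$ be an injective Banach space.
\begin{enumerate}
\item[(i)] Every operator defined on $X$ that is not weakly compact fixes $\ell_\infty$. If $X$ is infinite-dimensional, it contains $\ell_\infty$.
\item[(ii)] If there is an operator $T\colon c_0(\omega_1)\to X$ with $\inf_\alpha\|Te_\alpha\|>0$, then $X$ contains $\ell_\infty(\omega_1)$.
\item[(iii)] If $L$ is a compact ccc space, then every weakly compact subset of $C(L)$ is separable.
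\end{enumerate}
\end{lemma}

We include the argument for the following known consequence.

\begin{lemma}\label{ccc}
An injective space $X$ fails to contain $\ell_\infty(\omega_1)$ if and only if it embeds into $C(L)$ for some compact ccc space $L$.
\end{lemma}

\begin{proof}
A subspace of such a space $C(L)$ does not contain $c_0(\omega_1)$, by Lemma~\ref{rosenthal}(iii). Conversely, suppose that $X$ does not contain $\ell_\infty(\omega_1)$. Let $P$ be a projection of some space $C(K)$ onto $X$, and let $L$ be the closure of the union of the supports of the measures $P^*x^*$, $x^*\in X^*$. Then $Pf=P'(f|_L)$ for an operator $P'\colon C(L)\to X$, so $X$ embeds into $C(L)$. Each non-empty relatively open subset of $L$ supports a norm-one function $f$ with $P'f\neq0$. By Lemma~\ref{rosenthal}(ii), there cannot be uncountably many disjoint such sets.
\end{proof}

The space $G_\kappa$ is the Gleason cover of $\D^\kappa$, and we regard $C(\D^\kappa)$ as a subspace of $C(G_\kappa)$. A \emph{cylinder} is a subset of $\D^\kappa$ obtained by prescribing finitely many coordinates, or the preimage of such a set in $G_\kappa$. Every non-empty open subset of $G_\kappa$ contains a cylinder, and every cylinder in $G_\kappa$ is homeomorphic to $G_\kappa$. An infinite maximal disjoint family of cylinders is countable, so it gives an isometry
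\begin{equation}\label{sum}
C(G_\kappa)\cong\ell_\infty(C(G_\kappa)).
\end{equation}

For an infinite set $I\subseteq\kappa$, the regular open sets depending only on coordinates in $I$ give a subspace $C(G_I)$ of $C(G_\kappa)$, isometric to $C(G_{|I|})$. Each regular open set depends on countably many coordinates, so each member of $C(G_\kappa)$ lies in $C(G_I)$ for a countable $I$. Thus $C(G_\kappa)$ has at most $\kappa^\omega$ elements. On the other hand, index the coordinate functions as $r_s$, where $s$ runs through the finite sequences in $\kappa$. The vectors $(r_{\xi|n})_n\in\ell_\infty(C(G_\kappa))$, for $\xi\colon\omega\to\kappa$, are isometrically equivalent to the unit vector basis of $\ell_1(\kappa^\omega)$. Hence
\begin{equation}\label{density}
C(G_\kappa)\text{ contains }\ell_1(\kappa^\omega)\quad\text{and}\quad\dens C(G_\kappa)=\kappa^\omega.
\end{equation}
Since $G_\omega$ is separable, $C(G_\omega)$ embeds into $\ell_\infty$, and so it is isomorphic to $\ell_\infty$.

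Finally, let $L$ be a Stonean ccc space. By a \emph{complete subalgebra} we mean a subalgebra $A$ of the algebra of clopen subsets of $L$ that is closed under the suprema of the latter. Let $\pi_A\colon L\to S_A$ be the canonical map onto the Stone space of $A$, which is Stonean. We call the fibres of $\pi_A$ the \emph{$A$-fibres}. Let $C_A$ be the closed linear span of the indicator functions of members of $A$; equivalently, $C_A$ consists of the continuous functions that are constant on $A$-fibres. Then $|C_A|\leqslant|A|^\omega$. By the chain condition every supremum is the supremum of a countable subfamily. It follows that, for $\mu\geqslant2$, any set of at most $\mu$ functions in $C(L)$ lies in $C_A$ for a complete subalgebra $A$ with $|A|\leqslant\mu^\omega$.

For $x\in C(L)$, let $x_A(s)$ and $x^A(s)$ be the minimum and the maximum of $x$ on the $A$-fibre of $s$. We call $(x_A,x^A)$ the \emph{$A$-envelopes} of $x$, and put $\osc_Ax=x^A-x_A$. The union of the $A$-fibres meeting a clopen set $W$ is the least member of $A$ containing $W$. Hence $x_A,x^A\in C_A$, first for simple functions $x$ and then, by approximation, for all $x$. If $A\subseteq A'$ and $y\in C_A$, then
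\begin{equation}\label{envelopes}
(x^{A'})^A=x^A,\qquad (x+y)^A=x^A+y,\qquad \osc_{A'}x\leqslant\osc_Ax,
\end{equation}
and the two identities hold for lower envelopes as well.

\section{Auxiliary results}

We start with the proof of Theorem~\ref{fixing}. The first lemma shows that it is enough to fix $C(\D^\tau)$. Localisation arguments of this kind are familiar for operators on $C(K)$-spaces; compare \cite{wei}.

\begin{lemma}\label{localise}
Let $X$ be injective and let $\tau$ be infinite. If $T\colon X\to Y$ fixes $C(\D^\tau)$, then $T$ fixes $C(G_\tau)$.
\end{lemma}

\begin{proof}
Since $X$ and $C(G_\tau)$ are injective, there are operators $J\colon C(G_\tau)\to X$ and $R\colon Y\to C(G_\tau)$ such that $N=RTJ-I$ vanishes on $C(\D^\tau)$. Choose a simple function $f\in B_{C(G_\tau)}$ with $\max Nf>\|N\|-\frac12$. Then choose a cylinder $W$ on which $f$ is constant and $Nf>\|N\|-\frac12$. As $N\one_W=0$, we may assume that $f$ vanishes on $W$.

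If $g$ is supported in $W$ and $\|g\|=1$, then $\|f\pm g\|\leqslant1$. Hence $|Ng|<\frac12$ on $W$, and $\|RTJg\|\geqslant\frac12$. So $TJ$ is bounded below on $C(W)$, which is isometric to $C(G_\tau)$.
\end{proof}

Let $T\colon C(K)\to Y$ be an operator and let $c>0$. We call $(f_\alpha)_{\alpha<\lambda}\subseteq B_{C(K)}$ a \emph{$c$-family for $T$} if
\[
\Big\|\sum_\alpha a_\alpha Tf_\alpha\Big\|\geqslant c\sum_\alpha|a_\alpha|
\]
for all finitely supported families of scalars. The next lemma rests on James' blocking argument \cite{jam}. What matters later is that the set $H$ depends neither on $\lambda$ nor on $\varepsilon$.

\begin{lemma}\label{james}
Let $K$ be Stonean and let $T\colon C(K)\to Y$ have norm one. Suppose that $T$ has a $c$-family of infinite cardinality $\lambda$, and put
\[
H=B_{M(K)}\cap \tfrac2c\,T^*(B_{Y^*}).
\]
Then for every $\varepsilon>0$ there are $\D$-valued functions $g_\alpha\in C(K)$, $\alpha<\lambda$, such that for each $\sigma\in\D^\lambda$ some $\rho\in H$ satisfies
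\[
\sigma_\alpha\rho(g_\alpha)\geqslant1-\varepsilon\qquad(\alpha<\lambda).
\]
\end{lemma}

\begin{proof}
Let $(f_\alpha)$ be the given family, and note that $c\leqslant1$. Define a seminorm on $C(K)$ by
\[
q(f)=\inf\big\{\|h\|+\tfrac2c\|T(f-h)\|\colon h\in C(K)\big\}.
\]
Then $\|Tf\|\leqslant q(f)\leqslant\min\{\|f\|,\frac2c\|Tf\|\}$. By the Hahn--Banach theorem, every linear functional dominated by $q$ belongs to $H$.

Fix $\eta>0$ with $\eta\leqslant\frac14$ and $8\eta/c\leqslant\varepsilon$. By a \emph{block} we mean a finite sum $\sum a_\alpha f_\alpha$ with $\sum|a_\alpha|=1$. For $\Lambda\subseteq\lambda$ with $|\Lambda|<\lambda$, let $b(\Lambda)$ be the infimum of $q$ over the blocks supported off $\Lambda$, and let $b=\sup_\Lambda b(\Lambda)\in[c,1]$. Choose $b'>b$ and $\Lambda$ with $b(\Lambda)\geqslant(1-\eta)b'$. By recursion there are $\lambda$ disjointly supported blocks off $\Lambda$ on which $q<b'$. Dividing them by $b'$, we obtain vectors $e_\alpha$, $\alpha<\lambda$, such that
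\begin{equation}\label{blocks}
q(e_\alpha)<1\quad\text{and}\quad q\Big(\sum a_\alpha e_\alpha\Big)\geqslant(1-\eta)\sum|a_\alpha|.
\end{equation}

Choose $h_\alpha\in C(K)$ with $\|h_\alpha\|+\frac2c\|T(e_\alpha-h_\alpha)\|<1$, and put $t_\alpha=\|h_\alpha\|$. Since $e_\alpha$ lies in the span of the $c$-family, $\|Te_\alpha\|\geqslant c\|e_\alpha\|\geqslant c(1-\eta)$. Therefore
\[
t_\alpha\geqslant\|Th_\alpha\|\geqslant c(1-\eta)-\tfrac c2\geqslant\tfrac c4.
\]
Let $g_\alpha$ equal $1$ on the closure of $\{h_\alpha>0\}$ and $-1$ elsewhere. Then $\|2h_\alpha/t_\alpha-g_\alpha\|\leqslant1$.

Given $\sigma$, by \eqref{blocks} there is a functional $\rho$ dominated by $q$ with $\rho(e_\alpha)=(1-\eta)\sigma_\alpha$ for all $\alpha$. We have $|\rho(e_\alpha-h_\alpha)|\leqslant1-t_\alpha$, so $\sigma_\alpha\rho(h_\alpha)\geqslant t_\alpha-\eta$. It follows that
\[
\sigma_\alpha\rho(g_\alpha)\geqslant 2(1-\eta/t_\alpha)-1\geqslant1-8\eta/c\geqslant1-\varepsilon.\qedhere
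\]
\end{proof}

Measures of this kind are concentrated on the set where the signed functions agree.

\begin{lemma}\label{concentration}
Let $\rho\in B_{M(K)}$ and let $g_1,\dots,g_k\in C(K)$ be $\D$-valued functions with $\rho(g_j)\geqslant1-\varepsilon$ for each $j$. Put $E=\{g_1=\dots=g_k\}$. Then $|\rho|(E)\geqslant\rho(g_1\one_E)\geqslant1-k\varepsilon$.
\end{lemma}

\begin{proof}
We have $\|g_1+\dots+g_k-g_1\one_E\|\leqslant k-1$, so $\rho(g_1\one_E)\geqslant k(1-\varepsilon)-(k-1)$.
\end{proof}

A single value of $\varepsilon$ controls only boundedly many coordinates at a time. We therefore let $\varepsilon$ tend to zero and place the resulting families on disjoint sets.

\begin{proposition}\label{gluing}
Let $K$ be Stonean, let $T\colon C(K)\to Y$ be an operator, and let $\tau_1\leqslant\tau_2\leqslant\dots$ be infinite cardinals with supremum $\tau$. Suppose that there is $c>0$ such that, for each $n$, the operator $T$ has a $c$-family of cardinality $\tau_n$. Then $T$ fixes $C(G_\tau)$.
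\end{proposition}

\begin{proof}
We may assume that $\|T\|=1$. Let $H$ and $(g^n_\alpha)_{\alpha<\tau_n}$ be given by Lemma~\ref{james} with $\varepsilon=2^{-n}$. Consider the triples $(\sigma,\rho,m)\in\D^{\tau_n}\times H\times B_{M(K)}$ such that
\[
-m\leqslant\rho\leqslant m\quad\text{and}\quad\sigma_\alpha\rho(g^n_\alpha)\geqslant1-2^{-n}\quad(\alpha<\tau_n).
\]
They form a compact set, which projects onto $\D^{\tau_n}$ because we may take $m=|\rho|$. By Zorn's lemma it has a minimal closed subset $Z_n$ that still projects onto $\D^{\tau_n}$. By minimality, the projection of any non-empty relatively open subset of $Z_n$ contains a cylinder.

The clopen sets
\[
O^n_r=\{g^n_0g^n_j=r_j\text{ for }1\leqslant j\leqslant n+3\}\qquad(r\in\D^{n+3})
\]
partition $K$. For each $r$, pick a triple $(\sigma,\rho,m^n_r)\in Z_n$ with $\sigma_0=1$ and $\sigma_j=r_j$ for $1\leqslant j\leqslant n+3$. Lemma~\ref{concentration} gives
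\begin{equation}\label{cells}
m^n_r(K\setminus O^n_r)\leqslant 1-|\rho|(O^n_r)\leqslant(n+4)2^{-n}.
\end{equation}

Choose $r(n)\in\D^{n+3}$, $n\geqslant1$, independently and uniformly at random, and write $O_n=O^n_{r(n)}$ and $m_n=m^n_{r(n)}$. For $l<n$ the expectation of $m_n(O_l)$ is at most $2^{-l-3}$. By Fatou's lemma, we can fix a choice for which
\[
\liminf_{n\to\infty}\sum_{l<n}m_n(O_l)\leqslant\tfrac18 .
\]
The sets $V_n=O_n\setminus\bigcup_{l<n}O_l$ are clopen and pairwise disjoint. In view of \eqref{cells}, we have $m_n(K\setminus V_n)<\frac14$ for all $n$ in an infinite set $N$.

For $n\in N$, the condition $m(K\setminus V_n)<\frac14$ defines a non-empty open subset of $Z_n$, whose projection contains a cylinder. Discard the finitely many functions $g^n_\alpha$ whose coordinates are prescribed by this cylinder, and enumerate the others by $\tau_n$ again. After this, for each $n\in N$ and $\sigma\in\D^{\tau_n}$ there is $\rho\in H$ with
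\begin{equation}\label{witness}
|\rho|(K\setminus V_n)<\tfrac14\quad\text{and}\quad\sigma_\alpha\rho(g^n_\alpha)\geqslant1-2^{-n}\quad(\alpha<\tau_n).
\end{equation}

For $\alpha<\tau$, choose a $\D$-valued function $u_\alpha\in C(K)$ that agrees with $g^n_\alpha$ on $V_n$ whenever $n\in N$ and $\alpha<\tau_n$. Define a contraction $J\colon C(\D^{\tau\setminus\{0\}})\to C(K)$ by
\[
(J\varphi)(t)=u_0(t)\,\varphi\big((u_0(t)u_\alpha(t))_{0<\alpha<\tau}\big).
\]
We show that $\|TJ\varphi\|\geqslant\frac c4\|\varphi\|$. It suffices to treat functions $\varphi$ that depend on finitely many coordinates and satisfy $\|\varphi\|=\max\varphi=1$. Let $F$ consist of these coordinates together with $0$, and take $n\in N$ with $F\subseteq\tau_n$. Choose $\sigma\in\D^{\tau_n}$ so that $\sigma_0=1$ and $\varphi=1$ at the points agreeing with $\sigma$ on $F\setminus\{0\}$. Let $\rho$ be as in \eqref{witness}, and put
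\[
E=\{\sigma_\alpha g^n_\alpha=g^n_0\text{ for all }\alpha\in F\},\qquad w=g^n_0\one_E.
\]
Then $J\varphi=w$ on $E\cap V_n$. By Lemma~\ref{concentration},
\[
\tfrac2c\|TJ\varphi\|\geqslant\rho(J\varphi)\geqslant\rho(w)-|\rho|(K\setminus E)-2|\rho|(K\setminus V_n)\geqslant\tfrac12-2|F|2^{-n}.
\]
Letting $n\to\infty$ in $N$ gives the desired estimate. Thus $T$ fixes $C(\D^\tau)$, and Lemma~\ref{localise} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixing}]
The domain of $T$ is the range of a projection $P$ on some space $\ell_\infty(\Gamma)=C(\beta\Gamma)$. The operator $TP$ has a $c$-family of cardinality $\tau$ for some $c>0$. By Proposition~\ref{gluing} it fixes $C(G_\tau)$, and hence so does $T$.
\end{proof}

We turn to the construction of $c$-families. \emph{For the rest of this section, $K$ and $L$ are Stonean, $L$ is ccc, and $T\colon C(K)\to C(L)$ is an operator.}

Let $\mu$ be an infinite cardinal with $\mu^\omega=\mu$. Call a pair $(g,h)$ of functions in $C(L)$ \emph{$\mu$-persistent} if, for every complete subalgebra $A$ with $|A|\leqslant\mu$ and $g,h\in C_A$, there is $f\in B_{C(K)}$ such that $Tf$ has $A$-envelopes $(g,h)$.

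\begin{lemma}\label{reflection}
Let $\mu=\mu^\omega$ be infinite. Every complete subalgebra $A_0$ with $|A_0|\leqslant\mu$ is contained in a complete subalgebra $A$ with $|A|\leqslant\mu$ such that, for each $f\in B_{C(K)}$, the $A$-envelopes of $Tf$ form a $\mu$-persistent pair.
\end{lemma}

\begin{proof}
For each pair $(g,h)$ that is not $\mu$-persistent, fix a complete subalgebra $A(g,h)$ witnessing this. Build an increasing chain $(A_\xi)_{\xi<\omega_1}$ of complete subalgebras of cardinality at most $\mu$, so that $A_{\xi+1}$ contains $A(g,h)$ for all such pairs in $C_{A_\xi}$. This is possible because $|C_{A_\xi}|\leqslant\mu$. The union $A$ of the chain is closed under countable suprema, so it is a complete subalgebra. Moreover, $|A|\leqslant\mu$ and $C_A=\bigcup_\xi C_{A_\xi}$.

Suppose that the $A$-envelopes $(g,h)$ of some $Tf$, $f\in B_{C(K)}$, are not $\mu$-persistent. Then $A(g,h)\subseteq A$ and $g,h\in C_{A(g,h)}$. By \eqref{envelopes}, the $A(g,h)$-envelopes of $Tf$ are also $(g,h)$, contrary to the choice of $A(g,h)$.
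\end{proof}

A persistent pair can be made symmetric. At the same time, the function that realises it can be made small with respect to a prescribed family of measures.

\begin{lemma}\label{small}
Let $(g,h)$ be $\mu$-persistent and put $v=(h-g)/2$. Let $A$ be a complete subalgebra with $|A|\leqslant\mu$ and $g,h\in C_A$. For every operator $\Phi\colon C(K)\to C_A$ and every $\eta>0$ there is $f\in B_{C(K)}$ such that $Tf$ has $A$-envelopes $(-v,v)$ and $\|\Phi(f^2)\|<\eta$.
\end{lemma}

\begin{proof}
We construct $e_1,e_2,\ldots\in B_{C(K)}$ and complete subalgebras $A=A_1\subseteq A_2\subseteq\dots$ of cardinality at most $\mu$ such that
\begin{itemize}
\item $Te_j$ has $A_j$-envelopes $(-v,v)$ and belongs to $C_{A_{j+1}}$;
\item $\Phi(e_ie_j)=0$ whenever $i<j$.
\end{itemize}

Suppose that $A_j$ and the $e_i$ with $i<j$ have been chosen. Using persistence, choose recursively, for $\xi<\mu^+$, a complete subalgebra $B_\xi\supseteq A_j$ of cardinality at most $\mu$ and a function $f_\xi\in B_{C(K)}$, so that $Tf_\zeta\in C_{B_\xi}$ for all $\zeta<\xi$ and $Tf_\xi$ has $B_\xi$-envelopes $(g,h)$. By \eqref{envelopes}, each $Tf_\xi$ also has $A_j$-envelopes $(g,h)$.

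The tuples $(\Phi(e_if_\xi))_{i<j}$ take at most $\mu$ values, so they coincide for some $\zeta<\xi$. Put $e_j=(f_\xi-f_\zeta)/2$. Then $\Phi(e_ie_j)=0$ for $i<j$, and
\[
(Te_j)^{A_j}=\big((Te_j)^{B_\xi}\big)^{A_j}=\tfrac12(h-Tf_\zeta)^{A_j}=\tfrac12(h-g)=v.
\]
Likewise $(Te_j)_{A_j}=-v$. Choosing $A_{j+1}\supseteq A_j$ with $Te_j\in C_{A_{j+1}}$ completes the step.

Let $f=(e_1+\dots+e_k)/k$. Taking envelopes with respect to $A_k,A_{k-1},\dots,A_1$ in turn, we see that $Tf$ has $A$-envelopes $(-v,v)$. Also $\Phi(f^2)=k^{-2}\sum_{j\leqslant k}\Phi(e_j^2)$ has norm at most $\|\Phi\|/k$, which is less than $\eta$ for large $k$.
\end{proof}

The claim inside the next proof plays the part of Vladimirov's lemma in the proof of the Balcar--Fran\v{e}k theorem (see \cite[Section 13]{kop}). In a complete Boolean algebra, local choices can simply be joined along an antichain. The range of $T$ need not be closed under this operation, so we use Lemma~\ref{small} to make room for the joining in the domain.

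\begin{proposition}\label{families}
Let $\lambda$ be a cardinal of uncountable cofinality such that $\mu^\omega<\lambda$ for all $\mu<\lambda$. If $n_\delta(T)\geqslant\lambda$, then $T$ has a $(\delta/4)$-family of cardinality $\lambda$.
\end{proposition}

\begin{proof}
Call a complete subalgebra \emph{small} if its cardinality is less than $\lambda$. By the assumptions on $\lambda$, any countably many small subalgebras lie in a single one. Hence the infimum
\[
d=\inf_{A\text{ small}}\ \sup_{f\in B_{C(K)}}\|\osc_ATf\|
\]
is attained at some small $A_0$, and then at every small $A\supseteq A_0$. Each $Tf$ with $f\in B_{C(K)}$ is within $d/2$ of the average of its $A_0$-envelopes. Since $|C_{A_0}|<\lambda\leqslant n_\delta(T)$, it follows that $d>\delta$. We also have
\begin{equation}\label{upper}
\|T^*(\delta_s-\delta_t)\|\leqslant d\quad\text{whenever $s$ and $t$ lie in the same $A_0$-fibre.}
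\end{equation}

Let $\varepsilon=1/18$. For small $A$, let $U_A$ be the closure of the union of the open sets
\[
\{\osc_ATf>(1-\varepsilon)d\}\qquad(f\in B_{C(K)}).
\]
The sets $U_A$ are non-empty and clopen, and they decrease as $A$ increases. There is no strictly decreasing $\omega_1$-sequence of clopen subsets of $L$. So, after enlarging $A_0$, we may assume that $U_A$ is the same set $U$ for all small $A\supseteq A_0$, and that $U\in A_0$.

\smallskip
\emph{Claim. For every small $A\supseteq A_0$ there is $f\in B_{C(K)}$ with $\osc_ATf\geqslant d/2$ on $U$.}
\smallskip

Put $\mu=|A|^\omega<\lambda$. Enlarging $A$ only strengthens the claim, so we may assume that $A$ satisfies the conclusion of Lemma~\ref{reflection}. By the chain condition, countably many of the open sets defining $U_A$ have dense union in $U$. Thus there are $\mu$-persistent pairs $(g_n,h_n)$ in $C_A$, $n\geqslant1$, such that the union of the sets
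\[
U_n=\{h_n-g_n>(1-\varepsilon)d\}
\]
is dense in $U$. Put $v_n=(h_n-g_n)/2$.

We construct clopen sets $L=W_1\supseteq W_2\supseteq\dots$, each meeting every $A$-fibre, and functions $e_n\in B_{C(K)}$. Writing $O_n$ for the closure of $\{|e_n|>\frac12\}$, we require that
\begin{enumerate}
\item[(a)] for every $p\in L$, the function $Te_n$ takes both values $\pm v_n(p)$ on the intersection of $W_n$ with the $A$-fibre of $p$;
\item[(b)] $|T|\one_{O_n}\leqslant2^{-n}\varepsilon d$ on $W_{n+1}$.
\end{enumerate}

Suppose that $W_n$ is given. The map $\pi_A|_{W_n}$ is onto $S_A$, so it has a continuous right inverse $\psi\colon S_A\to W_n$. Define $\Phi\colon C(K)\to C_A$ by
\[
\Phi f=(|T|f)\circ\psi\circ\pi_A.
\]
Let $A'$ be the complete subalgebra generated by $A$ and $W_n$. Lemma~\ref{small}, applied to $A'$, gives $e_n\in B_{C(K)}$ such that $Te_n$ has $A'$-envelopes $(-v_n,v_n)$ and $\|\Phi(e_n^2)\|<2^{-n-2}\varepsilon d$. The intersection of $W_n$ with an $A$-fibre contains an $A'$-fibre, and $v_n\in C_A$, so (a) holds. Since $\one_{O_n}\leqslant4e_n^2$, the open set
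\[
W_n\cap\{|T|\one_{O_n}<2^{-n}\varepsilon d\}
\]
contains $\psi(S_A)$. Its closure $W_{n+1}$ therefore meets every $A$-fibre, and it satisfies (b).

The sets $V_n=O_n\setminus\bigcup_{l<n}O_l$ are clopen and pairwise disjoint. Choose $f\in B_{C(K)}$ with $f=e_n$ on $V_n$ for every $n$. Let $p\in U_n$. By (a), there are $s,t\in W_n$ in the $A$-fibre of $p$ such that the measure $\rho=T^*(\delta_s-\delta_t)$ satisfies $\rho(e_n)>(1-\varepsilon)d$. By \eqref{upper},
\[
(1-\varepsilon)d<\rho(e_n)\leqslant d-\tfrac12|\rho|(K\setminus O_n),
\]
so $|\rho|(K\setminus O_n)\leqslant2\varepsilon d$. By (b) and \eqref{modulus}, $|\rho|(O_l)\leqslant2^{1-l}\varepsilon d$ for $l<n$. Hence $|\rho|(K\setminus V_n)\leqslant4\varepsilon d$, and
\[
(\osc_ATf)(p)\geqslant\rho(f)\geqslant\rho(e_n)-2|\rho|(K\setminus V_n)\geqslant(1-9\varepsilon)d=d/2.
\]
The function $\osc_ATf$ is continuous and $\bigcup_nU_n$ is dense in $U$, so the claim follows.

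\smallskip
Now choose $f_\alpha\in B_{C(K)}$, $\alpha<\lambda$, by recursion. At stage $\alpha$ put $\mu=(|A_0|+|\alpha|)^\omega<\lambda$. By Lemma~\ref{reflection}, there is a complete subalgebra $B_\alpha\supseteq A_0$ of cardinality at most $\mu$ that satisfies the conclusion of that lemma and has $Tf_\beta\in C_{B_\alpha}$ for all $\beta<\alpha$. The claim gives a $\mu$-persistent pair $(g,h)$ in $C_{B_\alpha}$ with $h-g\geqslant d/2$ on $U$. By Lemma~\ref{small} with $\Phi=0$, there is $f_\alpha\in B_{C(K)}$ such that
\[
(Tf_\alpha)_{B_\alpha}\leqslant-d/4\quad\text{and}\quad(Tf_\alpha)^{B_\alpha}\geqslant d/4\quad\text{on }U.
\]

Let $\alpha_1<\dots<\alpha_k<\lambda$ and $\sigma_1,\dots,\sigma_k\in\D$. Start at any point of $U$. For $j=1,\dots,k$ in turn, move within the current $B_{\alpha_j}$-fibre to a point where $\sigma_jTf_{\alpha_j}\geqslant d/4$. Such a move stays in $U$ and does not change the values of $Tf_{\alpha_i}$ for $i<j$. At the final point all $k$ inequalities hold. Thus $(f_\alpha)_{\alpha<\lambda}$ is a $(d/4)$-family for $T$, and $d>\delta$.
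\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{classification}, \ref{ideals} and \ref{covering}}

Theorem~\ref{fixing} was established in Section~3. We prove Theorem~\ref{covering} first, since the other three depend on it.

\begin{proof}[Proof of Theorem~\ref{covering}]
If $T$ fixes $C(G_\tau)$, then it fixes $\ell_1(\tau)$, so $n_\delta(T)\geqslant\tau$ for small $\delta$.

Conversely, suppose that $n_\delta(T)\geqslant\tau$. Compose $T$ with a projection of some $\ell_\infty(\Gamma)$ onto $X$, and replace $L$ by its Gleason cover. Neither change decreases $n_\delta(T)$, so we may assume that $X=C(K)$ and that $K$ and $L$ are Stonean. By Theorem~\ref{fixing}, it suffices to show that $T$ fixes $\ell_1(\tau)$.

Suppose first that $\tau\leqslant\mathfrak c$. The set $T(B_X)$ is not separable, so $T$ is not weakly compact by Lemma~\ref{rosenthal}(iii). Hence $T$ fixes $\ell_\infty$, which contains $\ell_1(\mathfrak c)$.

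Suppose now that $\tau>\mathfrak c$, and let $\lambda$ be the least cardinal with $\lambda^\omega\geqslant\tau$. Then $\mathfrak c<\lambda\leqslant\tau$. Moreover $\mu^\omega<\lambda$ for all $\mu<\lambda$, since otherwise $\mu^\omega\geqslant\lambda^\omega\geqslant\tau$. If $\cf\lambda>\omega$, put $\lambda_n=\lambda$ for all $n$. If $\cf\lambda=\omega$, take infinite cardinals $\mu_n<\lambda$ increasing to $\lambda$ and put $\lambda_n=(\mu_n^\omega)^+$. In both cases $\sup_n\lambda_n=\lambda$, and each $\lambda_n$ satisfies the hypotheses of Proposition~\ref{families}. So $T$ has a $(\delta/4)$-family of cardinality $\lambda_n$ for every $n$. By Proposition~\ref{gluing}, $T$ fixes $C(G_\lambda)$. By \eqref{density}, this space contains $\ell_1(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{ccc}, we may regard $X$ as a subspace of $C(L)$ with $L$ ccc. The cardinal $\tau$ is uncountable because $X$ contains $\ell_\infty$. By Riesz's lemma, $B_X$ has a $\frac12$-separated subset of cardinality $\tau$. Theorem~\ref{covering}, applied to the inclusion map, shows that $X$ contains $C(G_\tau)$. This copy is complemented because it is injective, and it contains $\ell_1(\tau)$.

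It remains to identify the dual. Put $M=M(\D^\tau)$. Since $\D^\tau$ is homeomorphic to its product with a convergent sequence, $M\cong\ell_1(M)$. The space $X$ has a subspace $E$ isomorphic to $C(\D^\tau)$. As $E^{**}$ is injective, the canonical map $E\to E^{**}$ extends to $X$. The adjoint of this extension, restricted to $E^*$, is a right inverse of the restriction map $X^*\to E^*$. So $M$ is isomorphic to a complemented subspace of $X^*$.

In the other direction, $B_{X^*}$ has weight at most $\tau$ in the weak* topology, so it is a continuous image of a closed set $F\subseteq\D^\tau$. Thus $X$ embeds into $C(F)$, necessarily as a complemented subspace. It follows that $X^*$ is isomorphic to a complemented subspace of $M(F)$, which is complemented in $M$. The decomposition method gives $X^*\cong M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Each $C(G_\tau)$ with $\omega\leqslant\tau\leqslant\kappa$ is an injective subspace of $C(G_\kappa)$, so it is complemented. Conversely, let $X$ be an infinite-dimensional complemented subspace of $C(G_\kappa)$, and let $\lambda=\dens X$. By Lemma~\ref{ccc} and Theorem~\ref{main}, $X$ contains $C(G_\lambda)$. Each member of a dense subset of $X$ depends on countably many coordinates, so $X\subseteq C(G_I)$ for an infinite set $I\subseteq\kappa$ with $|I|\leqslant\lambda$. We thus have embeddings
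\[
C(G_\lambda)\hookrightarrow X\hookrightarrow C(G_{|I|})\hookrightarrow C(G_\lambda),
\]
all with complemented ranges. By \eqref{sum} and the decomposition method, $X\cong C(G_{|I|})\cong C(G_\lambda)$.

Taking $X=C(G_\kappa)$ and using \eqref{density}, we get $C(G_\kappa)\cong C(G_{\kappa^\omega})$ for every infinite $\kappa$. This proves one direction of the isomorphism criterion, and comparing densities proves the other. Finally, in any decomposition of $C(G_\kappa)$ into two summands, one summand has density $\kappa^\omega$ and is therefore isomorphic to $C(G_\kappa)$.
\end{proof}

The last proof follows the scheme used by Daws \cite{daws} for $c_0(\lambda)$ and $\ell_p(\lambda)$, and by Johnson, Kania and Schechtman \cite{jks} for $\ell_\infty^c(\lambda)$: an operator that does not fix one space of the scale is approximated by operators factoring through earlier ones.

\begin{proof}[Proof of Theorem~\ref{ideals}]
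Write $\mathscr S_\tau=\mathscr S_{C(G_\tau)}(X)$. Since $C(G_\omega)\cong\ell_\infty$, Lemma~\ref{rosenthal}(i) gives $\mathscr S_\omega=\mathscr W(X)$. For uncountable $\tau$, Theorem~\ref{covering} gives
\[
\mathscr S_\tau=\{T\in\mathscr B(X)\colon n_\delta(T)<\tau\text{ for all }\delta>0\}.
\]
This set is norm-closed and stable under composition with arbitrary operators on $X$. It is closed under addition because $n_{2\delta}(S+T)\leqslant n_\delta(S)\,n_\delta(T)$. The ideals $\mathscr S_\tau$ increase with $\tau$ and are proper for $\tau\leqslant\kappa$.

Let $\mathscr J$ be a proper closed ideal that is not contained in $\mathscr W(X)$. If $S\in\mathscr J$ fixes an injective space $E$, then the identity of $E$ factors through $S$. In that case $\mathscr J$ contains every operator on $X$ that factors through $E$. Taking $E=X$, we see that $\mathscr J\subseteq\mathscr S_\kappa$. Let $\tau$ be the least infinite cardinal with $\mathscr J\subseteq\mathscr S_\tau$. Then $\omega<\tau\leqslant\kappa$, and $\mathscr J$ contains every operator on $X$ that factors through $C(G_\mu)$ for an infinite $\mu<\tau$.

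Let $T\in\mathscr S_\tau$ and $\delta>0$. As $n_\delta(T)<\tau$, there is an infinite set $I\subseteq\kappa$ with $|I|<\tau$ such that every point of $T(B_X)$ lies within $\delta$ of $C(G_I)$. Let $P$ be a norm-one projection of $X$ onto $C(G_I)$. Then $PT\in\mathscr J$ and $\|T-PT\|\leqslant2\delta$. Since $\mathscr J$ is closed, $T\in\mathscr J$. Hence $\mathscr J=\mathscr S_\tau$.
\end{proof}

\end{document}
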